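\documentclass[a4paper,12pt]{scrreprt}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ff}{\mathbf{f}}

\begin{document}

\begin{center}
{\Huge\bfseries Exponential crowding of the area spectrum in Loop Quantum Gravity\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\tableofcontents

\chapter*{Preface}

The discreteness of geometrical operators is the central result of Loop Quantum Gravity (LQG), as presented in the review by Cianfrani, Lecian and Montani \cite{CLM}. It raises the question of how fast a continuous geometry is recovered at large scales. For the area operator, the standard answer is that the distance between consecutive levels decreases exponentially \cite{AL04}. However, this answer is based on counting the levels, and a counting controls only their \emph{mean} spacing. Exponentially many levels could still gather in narrow bands, with wide empty intervals between them.

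The aim of this work is to prove that such intervals do not exist. Let $\Delta(A)$ be the length of the largest open subinterval of $[A,2A]$ containing no eigenvalue, in units $8\pi\gamma l_P^2=1$. We show that there are absolute constants $c,C>0$ such that, for every surface and all large $A$,
\begin{align}
e^{-CA^{2/3}}\le\Delta_{\rm full}(A)&\le\exp\left[-c\left(\frac{A}{\ln^2A}\right)^{2/5}\right],\tag{I}\label{I}\\
e^{-CA^{1/2}}\le\Delta_{\rm main}(A)&\le\exp\left[-c\left(\frac{A}{\ln^2A}\right)^{2/7}\right].\tag{II}\label{II}
\end{align}
The first line refers to the complete spectrum and the second to the main sequence $\sum\sqrt{j(j+1)}$. Hence \emph{every} gap is exponentially small in a power of the area.

The lower bounds are elementary. The upper bounds are the new result: the best earlier ones known to us decay faster than any power of $A$, but do not have a power of $A$ in the exponent. The exponents on the two sides do not match, and the exact rate remains open.

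The work is organized as follows.
\begin{itemize}
\item In the first chapter, the problem is reduced to an arithmetical one (section 1.1), earlier results are discussed (section 1.2) and the lower bounds are derived (section 1.3).
\item The second chapter constructs, at every small scale, a lattice of integer combinations of area quanta which cancel down to that scale and no further.
\item In the third chapter, these lattices are used to exclude approximate periodicities of the quanta (section 3.1), and the upper bounds are deduced (sections 3.2--3.5).
\item The fourth chapter deals with black hole levels and with open issues.
\end{itemize}

\chapter{The spectrum of the area operator}

\section{Quanta of area}\label{quanta}

Let $\sigma$ be a surface, $\gamma$ the Immirzi parameter and $l_P$ the Planck length. Rovelli and Smolin \cite{RS95} found that an edge of spin $j$ crossing $\sigma$ contributes $\sqrt{j(j+1)}$ to the area. The sums of these contributions form the main sequence. Ashtekar and Lewandowski \cite{AL97} obtained the complete set of eigenvalues,
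\begin{equation}\label{spec}
\frac12\sum_v\sqrt{2j_u(j_u+1)+2j_d(j_d+1)-j_t(j_t+1)}.
\end{equation}
Here the sum runs over the vertices lying on $\sigma$, while $j_u$, $j_d$ and $j_t$ are the total spins of the edges leaving $v$ above, below and inside $\sigma$, respectively.

\paragraph{Two families of eigenstates}
Let $n$ be a positive integer. A vertex with $j_u=j_d=n$ contributes $\sqrt{n(n+1)}$ if $j_t=0$, and $\sqrt{n/2}$ if $j_t=2n$.

Both cases are realized by a gauge-invariant spin network inside an arbitrarily small ball. In fact, take one edge of spin $n$ above $\sigma$, one below and, in the second case, one of spin $2n$ inside $\sigma$. Each edge can be terminated on a small loop with the same spin, since three equal integer spins admit an intertwiner. These loops can be placed so that they carry no area. By using disjoint balls, we see that all the finite sums
\begin{equation}\label{sums}
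\sum_{n\ge1}N_nf(n),\qquad N_n=0,1,2,\dots,
\end{equation}
are eigenvalues, whatever the topology of $\sigma$, where
\begin{equation}
f(z)=\sqrt{z/2}\quad(\text{full spectrum}),\qquad f(z)=\sqrt z\sqrt{z+1}\quad(\text{main sequence}).
\end{equation}

We treat the two cases together, setting $\alpha=1/2$ in the former and $\alpha=1$ in the latter. With principal square roots, $f$ is holomorphic outside $(-\infty,0]$ and satisfies
\begin{equation}\label{props}
|f(z)|\le|z|+1,\qquad f(n)\le2n^\alpha,\qquad f(n+1)\le2f(n),\qquad f''=-\kappa f^{-3},
\end{equation}
$\kappa$ being $1/16$ and $1/4$, respectively.

\section{The problem of the level spacing}

Ashtekar and Lewandowski \cite{AL97} proved a bound of order $A^{-1/2}$ for the spacing. Barreira, Carfora and Rovelli \cite{BCR} inferred from the Hardy--Ramanujan formula that the mean spacing of the main sequence is exponentially small in $\sqrt A$. Helesfai and Bene \cite{HB} studied the lowest levels numerically, while Barbero, Margalef-Bentabol and Villase\~nor \cite{BMV} derived an asymptotic formula for the number of spin configurations below a given area. These countings do not provide an exponential bound on an individual gap.

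Stronger information comes from number theory. Steinerberger \cite{St} and Iyer \cite{Iy} showed that, for fixed $k$, the sums of $k$ square roots of integers up to $n$ approximate every real number modulo one within a negative power of $n$, with an exponent growing with $k$. Korsky \cite{Ko} reached the error $C_{k,\epsilon}n^{-k/2+\epsilon}$, by combining the Subspace Theorem with a transference argument. In view of (\ref{sums}), these results imply that $\Delta_{\rm full}$ decays faster than any power of $A$.

To get a power of $A$ in the exponent, the number of distinct quanta must itself grow as a power of $A$. This cannot be done in Korsky's estimate, whose constant is ineffective. Iyer's construction is effective, but for $k=2^r-1$ one of its radicands is the product of the first $r$ primes, so that only $k=A^{O(1/\ln\ln A)}$ terms are available. Like Korsky, we pass to a dual lattice. However, we control it through the analytic properties (\ref{props}), and the algebraic nature of the quanta plays no role.

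\section{Lower bounds}\label{lower}

Each non-zero term of (\ref{spec}) has the form $\sqrt\nu/4$, with $\nu$ a positive integer. Hence, for any $u>0$, the number of distinct eigenvalues up to $2A$ is at most
\begin{equation}
e^{2Au}\prod_{\nu\ge1}\left(1-e^{-u\sqrt\nu/4}\right)^{-1}\le\exp\left(2Au+\frac{32\zeta(3)}{u^2}\right),
\end{equation}
where the logarithm of the product has been bounded by the corresponding integral. For the main sequence, $\sqrt{j(j+1)}\ge j$ gives in the same way $\exp(2Au+\pi^2/(3u))$. Taking $u=A^{-1/3}$ and $u=A^{-1/2}$, we find at most $e^{41A^{2/3}}$ and $e^{6A^{1/2}}$ levels, respectively. The left inequalities in (\ref{I}) and (\ref{II}) follow.

\chapter{Cancellations among quanta of area}

\section{Semistable lattices}\label{semi}

Let $L$ be a non-zero lattice in a Euclidean space. We denote by $L_\R$ its real span, by $\det L$ its covolume in $L_\R$, and we put
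\begin{equation}
d(L)=(\det L)^{1/\operatorname{rank}L}.
\end{equation}
Following Stuhler and Grayson \cite{SG}, $L$ is called semistable if $d(L')\ge d(L)$ for all non-zero sublattices $L'$, of any rank. Only finitely many sublattices have covolume below a given bound. Thus every lattice contains a sublattice minimizing $d$, and this sublattice is semistable.

\paragraph{Integer pairings}
We recall a standard property, together with its proof. Let $W$ and $L$ be semistable, and let $\langle\,,\rangle:W\times L\to\Z$ be a bilinear form of rank $r\ge1$, such that $|\langle m,a\rangle|\le\Gamma\|m\|\,\|a\|$ on the real spans. Let $W_0$ and $L_0$ be its kernels. The quotient $W/W_0$, identified with the projection of $W$ orthogonal to $W_0$, has rank $r$ and covolume $\det W/\det W_0\le d(W)^r$. The same holds for $L/L_0$.

In lattice bases of the two quotients, the form is a non-singular integer matrix. The modulus of its determinant is therefore at least $1$, and at most $(\Gamma d(W)d(L))^r$. Hence
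\begin{equation}\label{vanish}
\Gamma\,d(W)\,d(L)<1\quad\Longrightarrow\quad\text{the pairing vanishes identically.}
\end{equation}

\section{Sliding combinations}\label{sliding}

Let $q$ be a positive integer, which will be fixed as an absolute constant in section \ref{branch}. Given a large real parameter $\tau$, we define
\begin{equation}\label{params}
\begin{gathered}
\delta=e^{-\tau},\qquad k=\lceil2\tau\rceil,\qquad x_0=8k^2,\qquad D=\lfloor x_0/q\rfloor,\\
M=\lceil4e^{q/2}\rceil,\qquad x_1=Mx_0.
\end{gathered}
\end{equation}
Throughout this chapter $\tau\ge\tau_0$, with $\tau_0$ sufficiently large in terms of $q$. To a vector $a\in\R^D$, with Euclidean length $|a|$, we associate the function
\begin{equation}
g_a(z)=\sum_{i=0}^{D-1}a_if(z+qi).
\end{equation}
Its values at the integers are combinations of quanta, whose spins slide with $z$. We first show that small values at the integers control $g_a$ between them, and also one step to the left.

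Let $x\in[x_0,x_1]$ be an integer, let $|a|\le1$, and assume $|g_a(n)|\le\delta$ for $n=x+1,\dots,2x$. On the disk $|z-3x/2|\le x$, relations (\ref{props}) give $|g_a|\le4x\sqrt D\le4x^2$. Let $p$ be the Taylor polynomial of degree $k-1$ at the center. By the Cauchy estimates, on $[x,2x]$ we have
\begin{equation}
|g_a-p|,\ |g_a''-p''|\ \le\ 4x^2\sum_{l\ge k}l^22^{-l}\ \le\ \delta,
\end{equation}
since $x\le8Mk^2$ and $2^{-k}\le\delta^{4/3}$.

Let $P$ be the maximum of $|p|$ on $[x,2x]$. The Markov inequality for polynomials gives $|p'|\le2k^2P/x\le P/4$, and then $|p''|\le P/16$. Every point of the interval lies within distance $1$ of one of the integers $x+1,\dots,2x$. Thus $P\le2\delta+P/4$, so that $P\le3\delta$. We conclude that, for such $x$ and $a$,
\begin{equation}\label{sample}
\max_{n=x+1,\dots,2x}|g_a(n)|\le\delta\quad\Longrightarrow\quad|g_a|\le4\delta,\quad|g_a''|\le2\delta\quad\text{on }[x,2x].
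\end{equation}

\section{The role of the branch point}\label{branch}

The singularity of $f$ at the origin limits the amount of cancellation. To see this, we adapt the harmonic-measure method used by Borwein, Erd\'elyi and K\'os \cite{BEK} for polynomials with bounded coefficients.

Let $a\in\R^D$ have $|a|\le2$ and first non-zero entry $a_{i_0}=1$. Suppose that $|g_a(n)|\le2\delta$ for $n=x_0+1,\dots,2x_0$. Applying (\ref{sample}) to $a/2$, we get $|g_a''|\le4\delta$ on $[x_0,2x_0]$. We will derive a contradiction.

Let $h(y)=f''(qy)/f''(q)$. In the two cases it reads
\begin{equation}
h(y)=y^{-3/2},\qquad h(y)=y^{-3/2}\left(\frac{qy+1}{q+1}\right)^{-3/2}.
\end{equation}
The function
\begin{equation}
G(w)=\sum_{l=0}^{D-1-i_0}a_{i_0+l}\,h(w^2+l)
\end{equation}
is holomorphic for $\operatorname{Re}w>0$, and it equals $g_a''(z)/f''(q)$ when $z=q(w^2-i_0)$ is positive.

\paragraph{A uniform bound}
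For $\operatorname{Re}w\ge1/4$ and $u\ge0$ we have
\begin{equation}
|w^2+u|=|w+\mathrm i\sqrt u|\,|w-\mathrm i\sqrt u|\ge\frac14\sqrt{u+\frac1{16}}.
\end{equation}
Using this with $u=l$ and $u=l+1/q$, we find that $|h(w^2+l)|$ is at most an absolute constant times $(l+1/16)^{-3/4}$. This sequence is square summable. Therefore $|G|\le C_0$ on $\operatorname{Re}w\ge1/4$, with $C_0>1$ independent of $q$, $\tau$ and $a$.

\paragraph{A large value}
Since $h(1/4)\ge8$, while $0<h(y)\le y^{-3/2}$ for $y\ge1$, we have
\begin{equation}
G(1/2)\ge8-2\Big(\sum_{l\ge1}l^{-3}\Big)^{1/2}>5.
\end{equation}

\paragraph{Propagation of smallness}
The interval $[x_0,2x_0]$ corresponds to $[w_-,w_+]$, with $w_-^2=x_0/q+i_0$ and $w_+^2=2x_0/q+i_0$. Since $i_0\le x_0/q$, we have $w_+/w_-\ge\sqrt{3/2}>6/5$. Put
\begin{equation}
b=w_--\frac14,\qquad\zeta=\frac{w-1/4}{b},\qquad\text{so that}\quad1\le b\le\frac{4k}{\sqrt q}\le\frac{12\tau}{\sqrt q}.
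\end{equation}
The fixed segment $I=[1,6/5]$ of the $\zeta$ plane corresponds to a part of $[w_-,w_+]$. Hence, on $I$, we have $|G|\le4\delta/|f''(q)|\le e^{-\tau/2}$.

Let $\omega(\zeta)$ be the harmonic measure of $I$ in $\{\operatorname{Re}\zeta>0\}\setminus I$. It is a fixed positive harmonic function, vanishing on the imaginary axis. By the Hopf lemma, $\omega(\zeta)\ge c_1\zeta$ for $0<\zeta\le1/4$, with $c_1>0$ absolute. The two-constants theorem \cite{Ra}, {\it i.e.} the maximum principle for $\ln|G|$, gives $\ln|G|\le(1-\omega)\ln C_0-\omega\tau/2$. At $w=1/2$, where $\zeta=1/(4b)$, this yields
\begin{equation}
\ln5\le\ln C_0-\frac{c_1\tau}{8b}\le\ln C_0-\frac{c_1\sqrt q}{96}.
\end{equation}
We now fix $q\ge(96\ln C_0/c_1)^2$, so that the last relation is false. Therefore
\begin{equation}\label{tip}
|a|\le2,\quad\text{first non-zero entry of $a$ equal to }1\quad\Longrightarrow\quad\max_{n=x_0+1,\dots,2x_0}|g_a(n)|>2\delta.
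\end{equation}
From now on, $q$, $M$ and $\tau_0$ are absolute constants.

\section{A lattice for each scale}\label{eachscale}

\paragraph{Cancellation at large spins}
Far from the branch point, cancellations are produced by a volume argument, as in Siegel's lemma. We introduce the moments $\mu_l(a)=\sum_i(qi/x_0)^la_i$ and the Euclidean norm
\begin{equation}
\|a\|^2=|a|^2+\left(\frac{4x_1}{\delta}\right)^2\sum_{l\ge0}\left(\frac4M\right)^{2l}\mu_l(a)^2.
\end{equation}
For $x\in[x_1,2x_1]$ and complex $u$ with $|u|\le x_1/2$, we have $|f(x+u)|\le3x_1$. Expanding in $u=qi$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{far}
|g_a(x)|\le3x_1\sum_{l\ge0}\left(\frac2M\right)^l|\mu_l(a)|\le\delta\|a\|,\qquad x\in[x_1,2x_1].
\end{equation}

The Gram matrix of the new norm is $1+\sum_lv_lv_l^{\mathsf T}$, where $|v_l|^2\le16x_1^2\delta^{-2}De^{-ql}\le e^{3\tau-ql}$. Adding $vv^{\mathsf T}$ to a matrix $\ge1$ multiplies its determinant by at most $1+|v|^2$. Hence the logarithm of the Gram determinant is at most
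\begin{equation}\label{entropy}
\sum_{l\ge0}\ln\left(1+e^{3\tau-ql}\right)\le\left(\frac{3\tau}q+1\right)(3\tau+1)+2\le\frac{10\tau^2}q\le D.
\end{equation}
Thus $d(\Z^D)\le\sqrt e<2$ in this norm. Let $L\subset\Z^D$ be a sublattice minimizing $d$. It is semistable, with $d(L)<2$. We define
\begin{equation}
\nu(x)=\max\{|g_a(x)|:\ a\in L_\R,\ \|a\|\le1\}.
\end{equation}
By (\ref{far}), $\nu\le\delta$ on $[x_1,2x_1]$.

\paragraph{Failure of the cancellation at smaller spins}
Let $e_1,\dots,e_r$ be an echelon basis of $L$, so that the positions of the first non-zero entries are strictly increasing. Let $e_j^*$ be the component of $e_j$ orthogonal to $e_{j+1},\dots,e_r$ in the new norm. Its first non-zero entry is that of $e_j$, which is an integer.

Since $\prod_j\|e_j^*\|=\det L<2^r$, some $e_j^*$ has norm below $2$. Dividing it by its first non-zero entry, we obtain $a\in L_\R$ with $|a|\le\|a\|\le2$, to which (\ref{tip}) applies. Hence $\nu(n)>\delta$ for some integer $n\in(x_0,2x_0]$.

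\paragraph{The crossing point}
Let $x_*$ be the largest integer in $(x_0,x_1)$ with $\nu(x_*)>\delta$. Then $\nu(n)\le\delta$ for $n=x_*+1,\dots,2x_*$, and (\ref{sample}) gives $\nu(x_*)\le4\delta$.

We now regard $a_i$ as the coefficient of the quantum $f(x_*+qi)$. All these spins are at most $(M+1)x_0\le C_1\tau^2$, with $C_1=72(M+1)$. Writing $\ff=(f(1),\dots,f(X))$, we have proved the following result.

\medskip
\emph{For every $\tau\ge\tau_0$ and every integer $X\ge C_1\tau^2$, there are a non-zero subgroup $L\subset\Z^X$ and a Euclidean norm $\|a\|\ge|a|$ on $L_\R$, such that $L$ is semistable and}
\begin{equation}\label{probe}
d(L)<2,\qquad e^{-\tau}<\max_{a\in L_\R,\ \|a\|\le1}|\ff\cdot a|\le4e^{-\tau}.
\end{equation}

\chapter{Crowding of the levels}

In this chapter $T$ is a sufficiently large parameter, and
\begin{equation}
X=\lceil C_1T^2\rceil,\qquad R=e^T,\qquad\rho=e^{-T/2}.
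\end{equation}

\section{Absence of resonances}

The levels would form bands of period $1/t$ if all the numbers $tf(n)$ were very close to integers $m_n$. To describe such resonances, we define for $m\in\R^X$
\begin{equation}
t(m)=\frac{\ff\cdot m}{|\ff|^2+R^{-2}},\qquad\epsilon(m)=m-t(m)\ff,\qquad\|m\|_*^2=|\epsilon(m)|^2+\frac{t(m)^2}{R^2}.
\end{equation}
A direct calculation gives $\|m\|_*^2=|m|^2-(\ff\cdot m)^2/(|\ff|^2+R^{-2})$. Hence this quadratic form is the inverse of
\begin{equation}
Q(\xi)=|\xi|^2+R^2(\ff\cdot\xi)^2.
\end{equation}

Put $c_0=1/(10+2e^{\tau_0})$. Let $W$ be a sublattice of $(\Z^X,\|\cdot\|_*)$ minimizing $d$, and suppose that $d(W)<c_0$. Let $R_W$ be the maximum of $|t(m)|$ on the unit ball of $W_\R$. By definition $R_W\le R$, and we distinguish two cases.

\paragraph{High frequencies}
If $R_W\ge e^{\tau_0}$, we take the lattice (\ref{probe}) with $\tau=\ln R_W\le T$. The ordinary scalar product is integer valued on $W\times L$. On the real spans it satisfies
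\begin{equation}
m\cdot a=\epsilon(m)\cdot a+t(m)\,\ff\cdot a,\qquad|m\cdot a|\le5\|m\|_*\|a\|.
\end{equation}
Since $5d(W)d(L)<10c_0<1$, it vanishes by (\ref{vanish}). But then
\begin{equation}
|t(m)|\,|\ff\cdot a|=|\epsilon(m)\cdot a|\le\|m\|_*\|a\|.
\end{equation}
Maximizing over the two unit balls, we get $\max|\ff\cdot a|\le1/R_W=e^{-\tau}$, which contradicts (\ref{probe}).

\paragraph{Low frequencies}
If $R_W<e^{\tau_0}$, the first coordinate satisfies $|m_1|\le(1+2e^{\tau_0})\|m\|_*$ on $W_\R$. Applying (\ref{vanish}) with $L=\Z$, we find $m_1=0$ on $W$.

Whenever $m_n=0$ on $W$, we have $|t(m)|f(n)\le\|m\|_*$. By (\ref{props}), this gives $|m_{n+1}|\le3\|m\|_*$, so that $m_{n+1}$ vanishes as well. Thus $W=0$, which is again a contradiction.

\medskip
Therefore,
\begin{equation}\label{nores}
d(W)\ge c_0\quad\text{for every non-zero sublattice $W$ of }(\Z^X,\|\cdot\|_*).
\end{equation}

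\section{Random combinations of quanta}

We now use the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RSD}. It states that, if all the sublattices of a lattice $\Lambda\subset\R^X$ have covolume at least $1$, then
\begin{equation}
\sum_{m\in\Lambda}e^{-\pi s_0^2|m|^2}\le\frac32,\qquad s_0=10(\ln X+2).
\end{equation}
Put $s=s_0/c_0$. By (\ref{nores}), the theorem applies to $\Z^X$ with the norm $\|\cdot\|_*/c_0$, giving
\begin{equation}\label{mass}
\sum_{m\in\Z^X\setminus\{0\}}e^{-\pi s^2\|m\|_*^2}\le\frac12.
\end{equation}

We transfer this information by Poisson summation, as in the work of Banaszczyk \cite{Ba}. Let $\xi\in\Z^X$ be a random vector with probability $Z^{-1}e^{-\pi|\xi|^2/s^2}$. Its components are independent. The same theorem, applied to $\Z^X$ with the ordinary norm, gives $Z=s^X\sum_me^{-\pi s^2|m|^2}\le\frac32s^X$.

For $0\le y\le f(1)$, set $\xi_y=y\ff/(|\ff|^2+R^{-2})$. Completing the square, we have
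\begin{equation}
|\xi|^2+R^2(\ff\cdot\xi-y)^2=Q(\xi-\xi_y)+\frac{y^2}{|\ff|^2+R^{-2}}\le Q(\xi-\xi_y)+1.
\end{equation}
Moreover,
\begin{equation}
\sum_{\xi\in\Z^X}e^{-\pi Q(\xi-\xi_y)/s^2}=\frac{s^X}{\sqrt{1+R^2|\ff|^2}}\sum_{m\in\Z^X}e^{-\pi s^2\|m\|_*^2}\cos(2\pi m\cdot\xi_y),
\end{equation}
and the last sum is at least $1/2$ by (\ref{mass}). Since $|\ff|$ grows only as a power of $T$, we obtain
\begin{equation}
\E\,e^{-\pi R^2(\ff\cdot\xi-y)^2/s^2}\ge\frac{e^{-\pi}}{3\sqrt{1+R^2|\ff|^2}}\ge e^{-2T}.
\end{equation}

Let $E_y$ be the set of $\xi\in\Z^X$ with $|\ff\cdot\xi-y|\le\rho$. The averaged quantity is at most $1$ on $E_y$, and at most $\exp(-\pi e^T/s^2)$ outside it. Hence
\begin{equation}\label{prob}
\operatorname{Prob}(E_y)\ge e^{-3T}\qquad\text{for every }y\in[0,f(1)].
\end{equation}

\section{Reduction of the number of quanta}

A typical $\xi$ involves more than $T^2$ quanta. However, two sets as large as in (\ref{prob}) must be much closer to each other than two typical points. This is the mechanism behind the Carne--Varopoulos bound for random walks \cite{CV}. We derive it from the bounded-differences method, in the sub-Gaussian form given by Kontorovich \cite{Kon}.

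For one component and any real $\lambda$, we have $\E e^{\lambda\xi_n}\le e^{\lambda^2s^2/(4\pi)}$. This follows by completing the square, since by Poisson summation a shifted Gaussian sum does not exceed the centered one. Let $\phi$ be a $1$-Lipschitz function and $\xi_n'$ an independent copy of $\xi_n$. By the Jensen inequality and by symmetry,
\begin{equation}
\E e^{\lambda(\phi(\xi_n)-\E\phi)}\le\E\cosh\big[\lambda(\phi(\xi_n)-\phi(\xi_n'))\big]\le\E\cosh\big[\lambda(\xi_n-\xi_n')\big]\le e^{\lambda^2s^2/(2\pi)}.
\end{equation}

Let $F(\xi)$ be the distance of $\xi$ from $E_0$ in the norm $\sum_n|\xi_n|$. Revealing the components one at a time, we write $F-\E F$ as a sum of $X$ martingale differences, each of the form just considered. Thus $\E e^{\lambda(F-\E F)}\le e^{\lambda^2s^2X/(2\pi)}$. Optimizing over $\lambda$, we find, for either sign,
\begin{equation}
\operatorname{Prob}\big(\pm(F-\E F)\ge u\big)\le e^{-\pi u^2/(2s^2X)}=e^{-2\pi T},\qquad u=2s\sqrt{XT}.
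\end{equation}

This probability is smaller than those in (\ref{prob}). Since $F=0$ on $E_0$, the lower tail implies $\E F<u$. Then the upper tail shows that $E_y$ contains a point with $F<2u$. Subtracting from it the nearest point of $E_0$, we get, for every $y\in[0,f(1)]$, a vector $\eta\in\Z^X$ such that
\begin{equation}\label{signed}
|\ff\cdot\eta-y|\le2\rho,\qquad\sum_n|\eta_n|\le K,\qquad K=4s\sqrt{XT}=O(T^{3/2}\ln T).
\end{equation}

\section{From differences to sums}

The vector $\eta$ may have negative entries, so that (\ref{signed}) concerns differences of levels. Adding a common reservoir of all the $X$ quanta would destroy the gain just obtained. We use instead the triangle inequality for sumsets, which Ruzsa employed to compare multiple sums with differences \cite{Ru}.

Consider the circle $\R/f(1)\Z$, with the invariant measure of total mass one. Let $U$ be the image in it of the numbers
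\begin{equation}
\sum_{n\le X}N_nf(n)+v,\qquad N_n=0,1,2,\dots,\qquad\sum_nN_n\le K,\qquad|v|\le\rho.
\end{equation}
It is a finite union of arcs, with $\operatorname{meas}U\ge\rho$. Splitting $\eta$ into its positive and negative parts, we see from (\ref{signed}) that every point $z$ of the circle has the form $u-u'$, with $u,u'\in U$.

Let $B$ be any finite union of arcs. Then $B+u$ is contained in both $B+U$ and $B+U+z$, so that their intersection has measure at least $\operatorname{meas}B$. Integrating over $z$, we obtain
\begin{equation}
\big(\operatorname{meas}(B+U)\big)^2\ge\operatorname{meas}B.
\end{equation}
By induction, the sum $U_J$ of $J$ copies of $U$ has measure at least $\exp(-2^{-J}T)$. For $J=\lceil\log_2T\rceil+1$ this exceeds $1/2$. Hence $U_J$ meets $z-U_J$ for every $z$, {\it i.e.} $U_{2J}$ is the whole circle. Since $2J\rho\le e^{-T/3}$, we have proved the following statement.

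\medskip
\emph{For all large $T$ and every real $y$, there are an integer $N$ and non-negative integers $N_1,\dots,N_X$ such that}
\begin{equation}\label{cover}
\Big|y-Nf(1)-\sum_{n\le X}N_nf(n)\Big|\le e^{-T/3},\qquad\sum_{n\le X}N_n\le2JK=O(T^{3/2}\ln^2T).
\end{equation}

\section{The size of the largest gap}

By (\ref{props}), the sum $\sum_nN_nf(n)$ in (\ref{cover}) is at most $C_2T^{3/2+2\alpha}\ln^2T$, with $C_2$ absolute. Given a large $A$, we choose
\begin{equation}
T=c_2\left(\frac A{\ln^2A}\right)^\theta,\qquad\theta=\frac2{3+4\alpha},
\end{equation}
with $c_2>0$ so small that this sum is at most $A/2$. If $y\ge A$, then $Nf(1)\ge A/2-1$, so that $N$ is positive too. Thus the number approximating $y$ has the form (\ref{sums}), and it is an eigenvalue.

Every point of $[A,2A]$ therefore lies within $e^{-T/3}$ of the spectrum, and
\begin{equation}
\Delta(A)\le2e^{-T/3}\le\exp\left[-c\left(\frac A{\ln^2A}\right)^\theta\right].
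\end{equation}
Here $\theta=2/5$ for the full spectrum and $\theta=2/7$ for the main sequence. Together with section \ref{lower}, this completes the proof of (\ref{I}) and (\ref{II}). The derivation also shows that
\begin{itemize}
\item integer spins are sufficient, so that the result holds for the gauge group $SO(3)$ as well;
\item the largest spin needed is $O(A^{2\theta})$;
\item all the quanta have $n=1$, except for at most $O(A^{3\theta/2}\ln^2A)$ of them.
\end{itemize}

\paragraph{Sums of square roots}
Multiplying (\ref{cover}) by $\sqrt2$ in the case $f(n)=\sqrt{n/2}$, we get a statement which is uniform in the number of terms, in contrast with those of \cite{St,Iy,Ko}. For all large $n$, every real number lies within $e^{-c\sqrt n}$, modulo one, of a sum of $O(n^{3/4}\ln^2n)$ square roots of positive integers not exceeding $n$.

\chapter{The continuum at large areas}

\section{On the levels of a black hole}

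Bekenstein and Mukhanov \cite{BM} pointed out that an equally spaced area spectrum would turn the Hawking radiation into a few separate lines. Barreira, Carfora and Rovelli \cite{BCR} argued from the mean spacing that this does not happen in LQG. The bound (\ref{II}) gives a uniform version of the kinematical part of their argument.

Let us identify the horizon area of a Schwarzschild black hole with an eigenvalue of the main sequence. By the first law, an area interval $\Delta$ corresponds to an energy interval $2\pi\gamma\Delta$, in units of the Hawking temperature. Therefore, for \emph{each} large initial level and \emph{each} emitted energy in the thermal range, a final level exists which matches this energy within $\exp[-c(A/\ln^2A)^{2/7}]$ in the same units, up to a constant factor.

The conclusion is unchanged if the punctures are required to couple to an $SU(2)$ singlet. In fact, our configurations have integer spins bounded by $O(A^{4/7})$, and at least $A/3$ punctures of spin one, so that the polygon inequalities hold.

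\section{Open issues}

\paragraph{The exact exponents}
Our bounds confine $\ln\ln(1/\Delta)/\ln A$, asymptotically, to $[2/5,2/3]$ for the full spectrum and to $[2/7,1/2]$ for the main sequence. In particular, we have not proved the rate $e^{-c\sqrt A}$ suggested by the mean spacing. The loss originates in (\ref{entropy}). There, a cancellation of size $e^{-\tau}$ is imposed on a whole range of spins, and this takes a number of quanta of order $\tau^2$. For a single combination, a number of order $\tau$ would be enough, but we would have no lower bound on its size.

\paragraph{Finite areas}
The constants can in principle be computed, since no ineffective theorem has been used. We have not evaluated them, and we make no claim about the area at which the asymptotic regime begins.

\paragraph{Dynamics}
The result concerns the kinematical operator. It shows that the spectrum provides the levels needed for a quasi-continuous emission. Which transitions actually occur is determined by the super-Hamiltonian constraint, and selection rules could still single out separate lines.

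\begin{thebibliography}{99}

\bibitem{CLM} F. Cianfrani, O. M. Lecian, G. Montani, \emph{Fundamentals and recent developments in non-perturbative canonical Quantum Gravity}, arXiv preprint (May 2008).

\bibitem{AL04} A. Ashtekar, J. Lewandowski, \emph{Background independent quantum gravity: a status report}, Class. Quantum Grav. \textbf{21} (2004) R53.

\bibitem{RS95} C. Rovelli, L. Smolin, \emph{Discreteness of area and volume in quantum gravity}, Nucl. Phys. B \textbf{442} (1995) 593.

\bibitem{AL97} A. Ashtekar, J. Lewandowski, \emph{Quantum theory of geometry I: area operators}, Class. Quantum Grav. \textbf{14} (1997) A55.

\bibitem{BCR} M. Barreira, M. Carfora, C. Rovelli, \emph{Physics with nonperturbative quantum gravity: radiation from a quantum black hole}, Gen. Rel. Grav. \textbf{28} (1996) 1293.

\bibitem{HB} G. Helesfai, G. Bene, \emph{A numerical study of spectral properties of the area operator in loop quantum gravity}, arXiv:gr-qc/0306124.

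\bibitem{BMV} J. F. Barbero G., J. Margalef-Bentabol, E. J. S. Villase\~nor, \emph{On the distribution of the eigenvalues of the area operator in loop quantum gravity}, Class. Quantum Grav. \textbf{35} (2018) 065008.

\bibitem{St} S. Steinerberger, \emph{Sums of square roots that are close to an integer}, arXiv:2401.10152.

\bibitem{Iy} S. Iyer, \emph{Distribution of sums of square roots modulo 1}, arXiv:2404.01069; \emph{Distribution of $\theta$-powers and their sums}, arXiv:2503.15789.

\bibitem{Ko} S. Korsky, \emph{Inhomogeneous approximation by sums of roots}, arXiv:2605.27233.

\bibitem{SG} U. Stuhler, Arch. Math. \textbf{27} (1976) 604; D. R. Grayson, \emph{Reduction theory using semistability}, Comment. Math. Helv. \textbf{59} (1984) 600.

\bibitem{BEK} P. Borwein, T. Erd\'elyi, G. K\'os, \emph{Littlewood-type problems on $[0,1]$}, Proc. London Math. Soc. \textbf{79} (1999) 22.

\bibitem{Ra} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press (1995), section 4.3.

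\bibitem{RSD} O. Regev, N. Stephens-Davidowitz, \emph{A reverse Minkowski theorem}, Ann. of Math. \textbf{199} (2024) 1.

\bibitem{Ba} W. Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. \textbf{296} (1993) 625.

\bibitem{CV} N. Th. Varopoulos, Bull. Sci. Math. \textbf{109} (1985) 225; T. K. Carne, Bull. Sci. Math. \textbf{109} (1985) 399.

\bibitem{Kon} A. Kontorovich, \emph{Concentration in unbounded metric spaces and algorithmic stability}, Proceedings of the 31st International Conference on Machine Learning (2014).

\bibitem{Ru} I. Z. Ruzsa, \emph{More differences than multiple sums}, arXiv:1601.04146, and references therein.

\bibitem{BM} J. D. Bekenstein, V. F. Mukhanov, \emph{Spectroscopy of the quantum black hole}, Phys. Lett. B \textbf{360} (1995) 7.

\end{thebibliography}

\end{document}
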